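\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pw}{\mathbb{P}_{\mathbf{w}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sk}{\mathrm{SkewSym}(5,\C)}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title[Pfaffian Calabi--Yau Threefolds and a Curve]
{Pfaffian Calabi--Yau Threefolds \\ and a Complete Intersection Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Kanazawa's theorem on the existence and the invariants of the pfaffian Calabi--Yau threefolds of degree $5$, $7$, $10$ and $25$.
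On each threefold, one column of the defining skew-symmetric matrix vanishes along a complete intersection curve, and the syzygies of that column are the normal vectors of the threefold.
The equality $h^{1,1}=1$ then follows from the $AF+BG$ theorem for the curve, and $h^{1,2}$ from the Riemann--Roch theorem.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to show that the Hodge numbers of four well-known pfaffian Calabi--Yau threefolds can be read off from a complete intersection curve lying on them.
We use the following terminology.

\begin{Def}
A smooth Calabi--Yau threefold is a connected smooth complex projective threefold $X$ with $\omega_X\cong\OO_X$ and $H^1(X,\OO_X)=H^2(X,\OO_X)=0$.
\end{Def}

From the monodromy of fourth order differential equations, C. van Enckevort and D. van Straten \cite{ES} predicted several Calabi--Yau threefolds with $h^{1,1}=1$.
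Four of these predictions are confirmed by the main theorem of \cite{Kan}, which we reprove here.
We write $H$ for the hyperplane class.

\begin{Thm}[A. Kanazawa {\cite[Theorem 1.2]{Kan}}]\label{Main}
The general pfaffian threefolds $X_5$, $X_7$, $X_{10}$ and $X_{25}$ of Definition \ref{DefX} are smooth Calabi--Yau threefolds, and their invariants are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$X_i$ & $h^{1,1}$ & $h^{1,2}$ & $\int_{X_i}H^3$ & $\int_{X_i}c_2(X_i)\cdot H$\\ \hline
$X_5$ & $1$ & $51$ & $5$ & $38$\\ \hline
$X_7$ & $1$ & $61$ & $7$ & $46$\\ \hline
$X_{10}$ & $1$ & $59$ & $10$ & $52$\\ \hline
$X_{25}$ & $1$ & $51$ & $25$ & $70$\\ \hline
\end{tabular}
\end{center}
\end{Thm}

The difficulty lies in the Hodge numbers.
Kanazawa obtains them from the resolution of the square of a pfaffian ideal by Schur modules, due to G. Boffi and R. S\'anchez \cite{BS}.
G. Kapustka \cite{GK} and M. Kapustka \cite{MK} reach the cases of degree $7$, $10$ and $25$ independently, through geometric transitions.
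For $X_{25}$, J. C. Ottem and J. V. Rennemo \cite{OR} deduce the Picard group from a Barth type theorem of Sommese, and the deformations are studied in \cite{OR,BCP} by the Borel--Weil--Bott theorem.
The Euler characteristic of the tangent bundle can also be found by Schubert calculus on a Grassmann bundle, as J. Wang \cite{Wang} does by computer for related Fano fourfolds.

We replace these tools by one observation.
Let $X$ be cut out in a sixfold by the pfaffians of a skew-symmetric $5\times5$ matrix $(n_{jk})$.
A normal vector of $X$ is a solution $(v_1,\dots,v_5)$ of the five equations $\sum_j n_{jk}v_j=0$.
The last equation
$$
n_{15}v_1+n_{25}v_2+n_{35}v_3+n_{45}v_4=0
$$
does not involve $v_5$, and the other four merely determine $v_5$.
The normal bundle is therefore the sheaf of syzygies of four forms.
On $X$ these forms vanish along a curve which is a complete intersection in the sixfold, so its cohomology is known.
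Beyond textbook facts, the proof uses only the Buchsbaum--Eisenbud resolution of the pfaffian ideal itself.\\

The note is arranged as follows.
Section 2.1 recalls pfaffians.
Section 2.2 defines the threefolds and finds everything except their Hodge numbers.
Its arguments are essentially those of \cite{Kan}, arranged to cover the four cases at once with the half-integral weights of A. Corti and M. Reid \cite{CR}.
Section 2.3 contains the new argument and settles $X_5$, $X_7$ and $X_{10}$, and Section 2.4 settles $X_{25}$.
Section 3 applies the same argument to F. Tonoli's threefold of degree $13$.\\

Several earlier works are close to Section 2.3.
The normal sheaf of an arithmetically Gorenstein subscheme of codimension $3$ in $\PP^n$ was computed in general by J. O. Kleppe and R. M. Mir\'o-Roig \cite{KM}, using free resolutions.
G. Brown and E. Fatighenti \cite{BF} deduce $h^{1,1}=1$ for pfaffian Fano threefolds from the vanishing of $H^1$ of a twisted normal bundle, and \cite{Kan} uses the dual form of this reduction.
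G. Brown, M. Kerber and M. Reid \cite[\S7]{BKR} use the syzygy among four pfaffians given by one row to describe a conormal sheaf along a divisor and count nodes.
Finally, trading a vector bundle for a curve is the idea of the Serre correspondence; see \cite[\S8]{Bea} for pfaffian hypersurfaces.
Our contribution is the exact sequence of Proposition \ref{Key} as a route to Theorem \ref{Main}.

\section{Pfaffian Calabi--Yau Threefolds}

\subsection{Pfaffian Ideals}
Let $N=(n_{jk})$ be a skew-symmetric $5\times5$ matrix.
We write $P_j$ for $(-1)^{j+1}$ times the pfaffian of the matrix obtained by deleting the $j$-th row and column, and consider the ideals
$$
I=(P_1,\dots,P_5),\qquad J=(n_{15},n_{25},n_{35},n_{45},P_5).
$$
Every term of $P_1,\dots,P_4$ contains an entry of the last column, so $I\subset J$.

On the space $\Sk\cong\C^{10}$ of all such matrices, $I$ defines the affine cone over the Grassmannian $\Gr(2,5)\subset\PP^9$.
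Its nonzero points are the matrices of rank $2$.
The ideal $J$ defines the affine cone over a smooth quadric in $\PP^5$.
Away from the origin these two cones are smooth, of codimension $3$ and $5$.
We also recall that $\Gr(2,5)$ has degree $5$, canonical bundle $\OO(-5)$ and a Cohen--Macaulay homogeneous coordinate ring.

By a graded ring we mean a finitely generated algebra $R=\bigoplus_{m\ge0}R_m$ with $R_0=\C$.
Its Hilbert series is denoted by $F_R(z)$.
Let $a_1,\dots,a_5\in\frac12\Z$ be such that $a_j+a_k$ is a positive integer for $j\ne k$, and put $\sigma=\sum_j a_j$.
If $n_{jk}\in R_{a_j+a_k}$, then $P_j$ has degree $\sigma-a_j$.

\begin{Thm}[D. A. Buchsbaum and D. Eisenbud {\cite[Theorem 2.1 and \S3]{BE}}]\label{BuEi}
Suppose that $R$ is Cohen--Macaulay and that $I\subset R$ has height $3$.
Then $R/I$ has the free resolution
$$
0\longrightarrow R(-2\sigma)\stackrel{P^t}{\longrightarrow}\bigoplus_{k=1}^5R(-\sigma-a_k)
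\stackrel{N}{\longrightarrow}\bigoplus_{j=1}^5R(-\sigma+a_j)\stackrel{P}{\longrightarrow}R,
$$
where $P=(P_1,\dots,P_5)$.
\end{Thm}

\subsection{Pfaffian Threefolds in Weighted Projective Spaces}
\begin{Def}\label{DefX}
For $i=5,7,10,25$, let the sixfold $W=\Proj R\subset\Pw$ and the numbers $a_j$ be as in the table, where $R$ is the weighted polynomial ring or the Pl\"ucker ring.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$i$ & $\mathbf{w}$ & $W$ & $(a_1,\dots,a_5)$ & $\sigma$ & $\delta$\\ \hline
$5$ & $(1^4,2^3)$ & $\Pw$ & $(1,1,1,1,1)$ & $5$ & $1/8$\\ \hline
$7$ & $(1^5,2^2)$ & $\Pw$ & $\frac12(3,3,1,1,1)$ & $9/2$ & $1/4$\\ \hline
$10$ & $(1^6,2)$ & $\Pw$ & $(1,1,1,1,0)$ & $4$ & $1/2$\\ \hline
$25$ & $(1^{10})$ & $\Gr(2,5)$ & $\frac12(1,1,1,1,1)$ & $5/2$ & $5$\\ \hline
\end{tabular}
\end{center}
Let $M$ be the vector space of skew-symmetric matrices $N$ with $n_{jk}\in R_{a_j+a_k}$.
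For general $N\in M$ we set
$$
X=X_i=\Proj R/I,\qquad \Gamma=\Proj R/J\subset X.
$$
\end{Def}

These are the threefolds of \cite{Kan}.
In the notation used there, $\mathscr{E}_i=\bigoplus_j\OO(a_j-t/2)$ with twist $t=0,1,0,1$ respectively.
The threefold $X_{25}$ is defined there by two general matrices of linear forms on $\PP^9$, and we have taken the entries of the first as coordinates.
The last column of the table is the degree $\delta=\lim_{z\to1}(1-z)^7F_R(z)$ of $W$.

Let $\Sigma\subset\Pw$ be the locus where all coordinates of weight $1$ vanish.
It is $\PP^2$, $\PP^1$, a point and the empty set respectively.
Its complement is covered by the affine spaces $\{x_l=1\}$ with $w_l=1$.
Hence outside $\Sigma$ both $\Pw$ and $W$ are smooth, the sheaves $\OO(m)=\OO(1)^{\otimes m}$ are line bundles, and we have the Euler sequence
\begin{equation}\label{Euler}
0\longrightarrow\OO\longrightarrow\bigoplus_l\OO(w_l)\longrightarrow T_{\Pw}\longrightarrow0.
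\end{equation}
In all four cases the canonical bundle of $W\setminus\Sigma$ is $\OO(-2\sigma)$.

\begin{Thm}\label{Smooth}
For general $N$, the scheme $X$ is disjoint from $\Sigma$ and $N$ has rank $2$ at each of its points.
Moreover $X$ and $\Gamma$ are nonempty and smooth, of pure dimension $3$ and $1$.
\end{Thm}
\begin{proof}
At a point of $\Sigma$ the entries of odd degree vanish, and those of degree $2$ take arbitrary values as $N$ varies.
For $i=5,7,10$ the latter fill the whole matrix, an off-diagonal $2\times3$ block and a skew-symmetric $4\times4$ block respectively.
The condition that $N$ have rank at most $2$ at the point thus has codimension $3$, $2$ and $1$ in $M$.
This exceeds $\dim\Sigma$, so a general $X$ misses $\Sigma$.

Now let $U=W\cap\{x_l=1\}$ with $w_l=1$.
The evaluation map $U\times M\to\Sk$ is linear on each $\{x\}\times M$.
It is also surjective there, since we may take for $n_{jk}$ any multiple of $x_l^{a_j+a_k}$.
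So it is a smooth morphism.
By generic smoothness of the projection to $M$, a general $N\colon U\to\Sk$ pulls back a given smooth locally closed subvariety of codimension $c$ to a subscheme which is empty or smooth of pure codimension $c$.
We apply this to the origin, for which $c=10>\dim U$, and to the two punctured cones of Section 2.1.
Finally $\Gamma$, and hence $X$, is nonempty because it is cut out by five forms on a projective sixfold.
\end{proof}

From now on $N$ is as in Theorem \ref{Smooth}.
The assertion about $\Gamma$ in the next lemma is the form of M. Noether's $AF+BG$ theorem that we need.

\begin{Lem}\label{ACM}
The five generators of $J$ form a regular sequence, and for all $m\in\Z$
\begin{gather*}
H^0(X,\OO_X(m))=(R/I)_m,\qquad H^0(\Gamma,\OO_\Gamma(m))=(R/J)_m,\\
H^1(X,\OO_X(m))=H^2(X,\OO_X(m))=0.
\end{gather*}
Moreover $X$ is a smooth Calabi--Yau threefold.
\end{Lem}
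\begin{proof}
The ring $R$ is a Cohen--Macaulay domain of dimension $7$, in which $I$ and $J$ have height $3$ and $5$.
So the generators of $J$ form a regular sequence and $R/J$ has depth $2$.
By Theorem \ref{BuEi} and the Auslander--Buchsbaum formula, $R/I$ has depth $4$.
The displayed equalities are the usual translation of these depths into sheaf cohomology.
In particular $X$ is connected.
Dualizing the first map of the resolution gives $\omega_X=\mathscr{E}xt^3(\OO_X,\omega_W)\cong\OO_X(2\sigma)\otimes\omega_W\cong\OO_X$.
\end{proof}

\begin{Prop}\label{Degree}
Let $\nu=4,5,6,10$ be the number of coordinates of weight $1$.
Then
$$
\int_XH^3=i,\qquad \int_Xc_2(X)\cdot H=12\nu-2i=38,\ 46,\ 52,\ 70,
$$
and the Hilbert polynomial of $X$ is $p(m)=\chi(\OO_X(m))=i\binom{m+1}{3}+\nu m$.
\end{Prop}
\begin{proof}
Put $z=e^{-u}$. By Theorem \ref{BuEi},
\begin{align*}
\frac{F_{R/I}(z)}{F_R(z)}&=1-\sum_jz^{\sigma-a_j}+\sum_jz^{\sigma+a_j}-z^{2\sigma}\\
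&=2z^\sigma\Big(\sinh\sigma u-\sum_j\sinh a_ju\Big)=\frac13\Big(\sigma^3-\sum_ja_j^3\Big)u^3+O(u^4).
\end{align*}
This gives the known formula (compare \cite[Lemma 2.7]{Qur})
$$
\int_XH^3=\lim_{z\to1}(1-z)^4F_{R/I}(z)=\frac{\delta}{3}\Big(\sigma^3-\sum_ja_j^3\Big).
$$
The bracket equals $120$, $84$, $60$, $15$, so the degree is $i$.
The Riemann--Roch theorem now reads $p(m)=\frac{i}{6}m^3+\frac{m}{12}\int_Xc_2(X)\cdot H$.
By Lemma \ref{ACM} and Serre duality, $\OO_X(1)$ has no higher cohomology.
All equations of $X$ have degree at least $2$, so $p(1)=\nu$.
The remaining formulas follow.
\end{proof}

\subsection{The Normal Bundle and the Hodge Numbers}
We come to the main step.

\begin{Prop}\label{Key}
There is an exact sequence
$$
0\longrightarrow\NN_{X/W}\longrightarrow\bigoplus_{j=1}^4\OO_X(\sigma-a_j)
\stackrel{\beta}{\longrightarrow}\II_{\Gamma/X}(\sigma+a_5)\longrightarrow0,
$$
where $\beta(v_1,\dots,v_4)=\sum_{j=1}^4n_{j5}v_j$.
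\end{Prop}
\begin{proof}
The map $\beta$ is surjective because $n_{15},\dots,n_{45}$ generate $J/I$.
Applying $\mathscr{H}om(-,\OO_X)$ to the presentation of the ideal of $X$ in Theorem \ref{BuEi}, we obtain
$$
\NN_{X/W}=\Big\{v\in\bigoplus_{j=1}^5\OO_X(\sigma-a_j)\ \Big|\ \sum_jn_{jk}v_j=0\ \text{ for }k=1,\dots,5\Big\}.
$$
This is a subbundle of rank $3$, since $N$ has constant rank $2$ on $X$.
As $n_{55}=0$, forgetting $v_5$ defines a map $\pi\colon\NN_{X/W}\to\ker\beta$.

At a point $x\in X\setminus\Gamma$ some $n_{5k}(x)$ is nonzero.
Thus $\ker\beta$ is also a subbundle of rank $3$ near $x$.
Moreover $\pi$ is injective on the fiber at $x$, because a solution $(0,0,0,0,v_5)$ satisfies $n_{5k}(x)v_5=0$.
Hence $\pi$ is an isomorphism outside $\Gamma$.

Both sheaves are kernels of maps between vector bundles on the smooth variety $X$.
Their local sections therefore extend uniquely across $\Gamma$, which has codimension $2$.
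So $\pi$ is an isomorphism everywhere.
\end{proof}

\begin{Cor}\label{Normal}
We have $H^1(X,\NN_{X/W})=0$ and
$$
\chi(\NN_{X/W})=\sum_{j=1}^4p(\sigma-a_j)-p(\sigma+a_5)+\sigma\gamma,
\quad\text{where }\ \gamma=\delta(\sigma-a_5)\prod_{j=1}^4(a_j+a_5).
$$
\end{Cor}
\begin{proof}
By Lemma \ref{ACM}, $H^0(X,\II_{\Gamma/X}(m))=(J/I)_m$.
Since $n_{15},\dots,n_{45}$ generate $J/I$, the map $\beta$ is surjective on global sections.
Together with $H^1(X,\OO_X(\sigma-a_j))=0$, this proves the vanishing.

The curve $\Gamma$ is a complete intersection in $W$ of forms of degrees $a_1+a_5,\dots,a_4+a_5$ and $\sigma-a_5$.
So its degree is $\lim_{z\to1}(1-z)^2F_{R/J}(z)=\gamma$.
The five degrees add up to $2\sigma+2a_5$, so $\omega_\Gamma\cong\OO_\Gamma(2a_5)$ by adjunction.
The Riemann--Roch theorem gives $\chi(\OO_\Gamma(\sigma+a_5))=(\sigma+a_5)\gamma-a_5\gamma=\sigma\gamma$.
Hence $\chi(\II_{\Gamma/X}(\sigma+a_5))=p(\sigma+a_5)-\sigma\gamma$, and the formula follows from Proposition \ref{Key}.
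\end{proof}

With $p(m)=i\binom{m+1}{3}+\nu m$ we find the following values.
\begin{equation}\label{Values}
\begin{array}{|c|c|c|c|}\hline
i & \gamma & \chi(\NN_{X/W}) & \sum_lp(w_l)\\ \hline
5 & 8 & 4\cdot66-199+40=105 & 4\cdot4+3\cdot13=55\\ \hline
7 & 4 & 2\cdot43+2\cdot90-165+18=119 & 5\cdot5+2\cdot17=59\\ \hline
10 & 2 & 4\cdot58-124+8=116 & 6\cdot6+22=58\\ \hline
25 & 10 & 4\cdot45-130+25=75 & 10\cdot10=100\\ \hline
\end{array}
\end{equation}

\begin{Lem}\label{Reduce}
If $H^1(X,\NN_{X/\Pw})=0$, then
$$
h^{1,1}(X)=1,\qquad h^{1,2}(X)=1+\chi(\NN_{X/\Pw})-\sum_lp(w_l).
$$
\end{Lem}
\begin{proof}
Since $X$ is Calabi--Yau, $T_X\cong\Omega_X^2$, and $h^q(T_X)=0,\ h^{1,2},\ h^{1,1},\ 0$ for $q=0,1,2,3$.
We use the sequence $0\to T_X\to T_{\Pw}|_X\to\NN_{X/\Pw}\to0$ and the restriction of \eqref{Euler} to $X$.
As $H^1(X,\NN_{X/\Pw})=0$ and $H^2(X,\OO_X(w_l))=0$, they yield injections
$$
H^2(X,T_X)\hookrightarrow H^2(X,T_{\Pw}|_X)\hookrightarrow H^3(X,\OO_X)\cong\C.
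$$
Thus $h^{1,1}\le1$, and equality holds because $X$ is projective.
The same two sequences and $\chi(\OO_X)=0$ give $h^{1,1}-h^{1,2}=\chi(T_X)=\sum_lp(w_l)-\chi(\NN_{X/\Pw})$.
\end{proof}

\begin{Thm}\label{Hodge}
The threefolds $X_5$, $X_7$ and $X_{10}$ have $h^{1,1}=1$, and $h^{1,2}=51$, $61$ and $59$ respectively.
\end{Thm}
\begin{proof}
Here $W=\Pw$, so Lemma \ref{Reduce} applies by Corollary \ref{Normal}.
By \eqref{Values}, the values of $h^{1,2}$ are $1+105-55$, $1+119-59$ and $1+116-58$.
\end{proof}

\subsection{Complete Intersection Type}
For $i=25$ we have $\PP^9=\PP(\Sk)$, and a general matrix $N$ of linear forms is a linear automorphism of $\Sk$.
Thus $X=W\cap W'$, where $W'=N^{-1}(W)$ is a second Grassmannian.
We apply Corollary \ref{Normal} to each of the two.

\begin{Prop}\label{Hodge25}
The threefold $X_{25}$ has $h^{1,1}=1$ and $h^{1,2}=51$.
\end{Prop}
\begin{proof}
Inversion is an automorphism of the variety $\mathrm{GL}(10,\C)$, so for general $N$ both $N$ and $N^{-1}$ satisfy Theorem \ref{Smooth}.
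The automorphism $N$ of $\PP^9$ carries the pair $X\subset W'$ to the pair $W\cap N(W)\subset W$, which is the one defined by $N^{-1}$.
Hence $\NN_{X/W}$ and $\NN_{X/W'}$ both have $H^1=0$ and $\chi=75$.

Since $X$ is the scheme-theoretic intersection, $T_xW\cap T_xW'=T_xX$ for all $x\in X$.
So the natural map of rank $6$ bundles
$$
\NN_{X/W}\oplus\NN_{X/W'}\longrightarrow\NN_{X/\PP^9}
$$
is injective on every fiber, and is an isomorphism.
Lemma \ref{Reduce} gives $h^{1,1}=1$ and $h^{1,2}=1+2\cdot75-100=51$.
\end{proof}

Lemma \ref{ACM}, Proposition \ref{Degree}, Theorem \ref{Hodge} and Proposition \ref{Hodge25} together prove Theorem \ref{Main}.

\section{Another Example}
Tonoli's threefold $X_{13}$ \cite{Ton}, whose mirror family is studied in \cite{Kan}, corresponds to $W=\PP^6$ and $(a_1,\dots,a_5)=\frac12(3,1,1,1,1)$.
Here $\Sigma$ is empty and $2\sigma=7$, so Sections 2.2 and 2.3 apply without change.
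We find degree $13$, $\nu=7$ and $\gamma=6$, whence
$$
\chi(\NN_{X_{13}/\PP^6})=p(2)+3p(3)-p(4)+21=27+219-158+21=109.
$$
This recovers the known invariants
$$
h^{1,1}=1,\qquad h^{1,2}=1+109-49=61,\qquad\int_{X_{13}}c_2(X_{13})\cdot H=58.
$$

\end{document}
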